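\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jo}{\langle \omega\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-uniqueness in generalized Hartree, $p<2$]{Non-uniqueness of strong solutions\\ for the generalized Hartree equation with $p<2$}
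\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55, 35A02; secondary: 35C06, 35R25}
\keywords{Hartree equation, sublinear nonlinearity, non-uniqueness, ill-posedness, self-similar solutions}

\begin{document}

\begin{abstract}
We prove that uniqueness fails for the generalized Hartree equation $iu_t+\Delta u\pm(|x|^{-(N-\gamma)}\ast|u|^p)|u|^{p-2}u=0$ when $p<2$. For either sign, $N\le3$ and every $1+\frac{\gamma}{N}\le p<2$, each datum in a dense subset of $H^2_{\rm rad}(\R^N)$ gives rise to two different solutions, both continuous in $H^2$ and conserving mass and energy. The same holds in every dimension for $p$ in an explicit interval ending at $2$. In particular, the equation is ill-posed in the energy space. In the focusing case, a solution that initially has no zeros can branch in finite time. We also obtain non-uniqueness for $iu_t+\Delta u\pm|u|^{p-2}u=0$ on $\T^N$ for all $1<p<2$. The proof constructs two self-similar solutions of the latter equation with the same datum and localizes them near a sphere.
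\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the generalized Hartree (gHartree) equation
\begin{equation}\label{gH}
\left\{\begin{aligned}
&iu_t+\Delta u+\mu\Big(\frac{1}{|x|^{N-\gamma}}\ast|u|^p\Big)|u|^{p-2}u=0,\quad x\in\R^N,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
with $0<\gamma<N$, $1<p<2$ and $\mu\in\R\setminus\{0\}$. The equation is focusing if $\mu>0$ and defocusing if $\mu<0$.

For energy-subcritical powers $p\ge2$, the problem is locally well-posed in $H^1$; see \cite{GV} for $p=2$ and \cite{AR} in general. For $p<2$, the map $u\mapsto|u|^{p-2}u$ is not Lipschitz at the origin. Arora, Ria\~no and Roudenko \cite{ARR}, adapting a method of Cazenave and Naumkin \cite{CN}, proved local well-posedness in a weighted Sobolev space for $\frac43<p<2$ and $\gamma<\frac{N(3p-4)}{2p}$, provided that the datum stays away from zero:
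\begin{equation}\label{lower}
\inf_{x\in\R^N}\jx^m|u_0(x)|>0.
\end{equation}
This leaves the question of whether such a restriction comes from the method or from the equation. There are reasons to expect uniqueness in general. The usual source of non-uniqueness for sublinear equations is absent, because the ordinary differential equation $i\dot u+\mu|u|^{p-2}u=0$ preserves $|u|$. Moreover, uniqueness does hold for the non-Lipschitz nonlinearity $u\log|u|^2$, see \cite{CH,Hay}. The non-uniqueness results for the cubic Schr\"odinger equation in \cite{Christ,Peng} concern singular solutions, far below the energy space.

We show that uniqueness nevertheless fails for \eqref{gH}. It fails for solutions that satisfy the equation in $L^2$ at every time and conserve the \emph{mass}
\begin{equation}\label{mass}
M[u]=\int_{\R^N}|u|^2\,dx
\end{equation}
and the \emph{energy}
\begin{equation}\label{energy}
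E[u]=\frac12\int_{\R^N}|\nabla u|^2\,dx-\frac{\mu}{2p}\int_{\R^N}\Big(\frac{1}{|x|^{N-\gamma}}\ast|u|^p\Big)|u|^p\,dx .
\end{equation}

Let us fix the parameters. We take
\begin{equation}\label{cond1}
1+\frac{\gamma}{N}\le p<2,\qquad \frac N2<m<\frac{N+1}{2};
\end{equation}
the lower bound on $p$ is the one needed for $E$ to be finite on $H^1$. We set
\begin{equation}\label{defk}
s_*=\frac12+\frac{2}{2-p},\qquad k=\text{the largest integer strictly less than } s_* .
\end{equation}
Thus $k\ge2$, and $k\to\infty$ as $p\to2$. Finally, we assume
\begin{equation}\label{cond2}
k>\frac N2,\quad\text{that is,}\quad p>2-\frac{4}{2\lfloor N/2\rfloor+1}.
\end{equation}
This condition is automatic for $N\le3$. By a \emph{solution} on an interval $I$ we mean a function
\begin{equation}\label{class}
u\in C(I;H^k)\cap C^1(I;L^2)
\end{equation}
that satisfies the equation in $L^2$ for every $t\in I$.

\begin{theorem}\label{main}
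Let $\mu\in\R\setminus\{0\}$, and assume \eqref{cond1}--\eqref{cond2}. For every $u_0$ in a dense subset of $H^k_{\rm rad}(\R^N)$, there are $T>0$ and two solutions $u_1,u_2$ of \eqref{gH} on $[0,T]$ which conserve mass and energy and satisfy
\[
u_1(0)=u_2(0)=u_0,\qquad |u_1(t)|\not\equiv|u_2(t)|\quad\text{for all } 0<t\le T.
\]
The datum $u_0$ vanishes exactly on one sphere and is smooth elsewhere, and
\[
\inf_{x\in\R^N}\jx^m|u_j(t,x)|\sim t^{\frac1{2-p}},\qquad 0<t\le T,\quad j=1,2 .
\]
\end{theorem}

\begin{rem}
It follows that \eqref{gH} is ill-posed in $H^s$ for every $0\le s\le k$, and that the restriction $p\ge2$ in the $H^1$ theory is sharp. Non-uniqueness occurs for arbitrarily small data, and for data arbitrarily close in $H^1$ to the radial ground states of \cite{MVS}. Neither the conservation laws nor the requirement that \eqref{lower} hold at all positive times selects a solution. For $N\le5$, the theorem covers all pairs $(p,\gamma)$ treated in \cite{ARR}.
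\end{rem}

The construction has two further consequences. First, in the focusing case, the bound \eqref{lower} can be lost in finite time, and uniqueness can be lost with it.

\begin{theorem}\label{branch}
Let $\mu>0$, and assume \eqref{cond1}--\eqref{cond2}. There are $u_0\in H^k_{\rm rad}(\R^N)$ satisfying \eqref{lower}, $T>0$, and two solutions $u_1,u_2$ of \eqref{gH} on $[0,2T]$, conserving mass and energy, with the following properties. Every solution with datum $u_0$ coincides with $u_1$ and $u_2$ up to time $T$, while $u_1(t)\neq u_2(t)$ for all $T<t\le2T$.
\end{theorem}

Second, the phenomenon does not depend on the convolution term.

\begin{theorem}\label{torus}
Let $N\ge1$, $1<p<2$, $\mu\in\R\setminus\{0\}$, and let $k$ be given by \eqref{defk}. For some $T>0$, the equation
\begin{equation}\label{NLS}
iu_t+\Delta u+\mu|u|^{p-2}u=0,\qquad x\in\T^N,
\end{equation}
has two different solutions on $[0,T]$ in the class \eqref{class} with the same initial datum. Both conserve the mass and the energy $\frac12\int|\nabla u|^2-\frac\mu p\int|u|^p$.
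\end{theorem}

\begin{rem}
\begin{itemize}
\item[(i)] In the construction, \eqref{cond2} is used only in Lemma \ref{free}. It prevents the waves emitted by the sphere from creating new zeros when they focus at the origin. We do not treat the remaining powers in dimensions $N\ge4$, and we do not know whether uniqueness can fail for data in $H^\infty$.
\item[(ii)] Non-uniqueness through forward self-similar solutions goes back to Haraux and Weissler \cite{HW}. The scheme of finding two solutions with one scale-invariant datum and then localizing them is due to Jia and \v{S}ver\'ak \cite{JS}; see also \cite{ABC}. Dahne and \v{S}ver\'ak \cite{DS} recently gave a computer-assisted proof of non-uniqueness after blow-up for infinite-energy solutions of the complex Ginzburg--Landau equation. They join a backward self-similar solution to a forward one, as we do for Theorem \ref{branch}. For the sublinear Schr\"odinger equation with a forcing term, the self-similar ansatz and the change of unknown in \eqref{Phi} were used by B\'egout and D\'iaz \cite{BD}. Adjusting finitely many unstable modes and then passing to a limit is a familiar device, see \cite{CMM}.
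\item[(iii)] The main new ingredient is Proposition \ref{fold}. It shows that for large $|\omega|$, with $\omega$ of the sign of $\mu$, the equation $iv_t+v_{zz}+\mu|v|^{p-2}v=0$ on the line has two self-similar solutions with the same datum $\lambda|z|^{\frac{2}{2-p}+2i\omega}$. The mechanisms for the two signs are different.
\end{itemize}
\end{rem}

Section \ref{S:prelim} collects estimates in weighted spaces, and Section \ref{S:profiles} constructs the self-similar solutions. Theorem \ref{main} is proved in Section \ref{S:main}, Theorem \ref{branch} in Section \ref{S:branch}, and Theorem \ref{torus} in Section \ref{S:torus}.

\medskip
{\bf Notation.} The letters $c,C$ denote positive constants that may change from line to line, and $\lesssim$, $\sim$ denote inequality and equivalence up to such constants. We put $\jx=(1+|x|^2)^{1/2}$. When $N=1$, radial means even. Throughout,
\[
\alpha=2-p\in(0,1),\qquad \sigma=\operatorname{sgn}\mu,\qquad b=m(p-1),\qquad \theta_0=\tfrac12(s_*-k)\in(0,\tfrac12],
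\]
\[
f(u)=|u|^{-\alpha}u,\qquad I_\gamma g=|x|^{-(N-\gamma)}\ast g,\qquad V[u]=I_\gamma(|u|^p).
\]
For $u\ne0$, $f'(u)$ is the real differential of $f$. It is symmetric on $\C=\R^2$, since $f$ is a gradient. We write $(g,h)=\Re\int g\overline h$.

\section{Preliminary estimates}\label{S:prelim}

In this section we introduce norms adapted to a solution that vanishes on a sphere at $t=0$, and we estimate linear Schr\"odinger flows in these norms.

\subsection{Weighted spaces and the Riesz potential}

Fix $R>0$ and $0<r_0\le\frac15\min\{R,1\}$, and let
\[
z=|x|-R,\qquad \Sigma=\{z=0\}.
\]
Let $d(z)$ be smooth, odd and nondecreasing, equal to $z$ for $|z|\le3r_0$ and constant for $z\ge4r_0$. For $0<t\le1$ define
\[
\ell=(t+d(z)^2)^{1/2},\qquad \varpi=\ell^{2/\alpha}\jx^{-m}.
\]
Then $\sqrt t\le\ell\lesssim1$. Our solutions will satisfy $|u|\sim\varpi$. For radial functions $w$ we set
\begin{gather*}
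\|w\|_{Y_t}=\sum_{j\le k}\|\ell^{j-k}\nabla^jw\|_{L^2},\qquad
\|w\|_{\cZ}=\|w\|_{H^k}+\|x\cdot\nabla w\|_{L^2}+\|\jx^mw\|_{L^\infty},\\
\|w\|_t=\|w\|_{Y_t}+\|w\|_{\cZ}.
\end{gather*}
Constants may depend on $R$ and $r_0$, but not on $t$.

For a weight $g=\ell^{n}\jx^{n'}$, let $\cS(g)$ be the class of radial functions $a(t,x)$ with
\[
|x\cdot\nabla a|+\sum_{j\le k}\ell^j|\nabla^ja|\lesssim g .
\]
Then $g\in\cS(g)$ and $\cS(g_1)\cS(g_2)\subset\cS(g_1g_2)$. If $a\in\cS(g)$, $|a|\gtrsim g$, and $\phi$ is smooth and positively homogeneous of degree $n$ on $\C\setminus\{0\}$, then $\phi(a)\in\cS(g^n)$. By Leibniz's rule,
\begin{equation}\label{mult}
\|aw\|_t\lesssim t^{-n/2}\|w\|_t\qquad\text{for } a\in\cS(\ell^{-n}),\ n\ge0 .
\end{equation}
Since $\|\ell^{-n}\varpi\|_t^2\lesssim1+\int_{-1}^1(t+z^2)^{2\theta_0-n-\frac12}dz$, we also have
\begin{equation}\label{weights}
\|\varpi\|_t\lesssim1,\qquad \|\ell^{-2}\varpi\|_t\lesssim t^{\theta_0-1},\qquad \|\ell^{-1}\varpi\|_t\lesssim t^{\theta-1}\quad\text{for every }\theta<2\theta_0 .
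\end{equation}

\begin{lemma}\label{products}
For radial functions $w,w_1,w_2,h$, with $h_\Sigma$ the value of $h$ on $\Sigma$, we have
\begin{gather}
\|\varpi^{-1}w\|_{L^\infty}\lesssim t^{-\theta_0}\|w\|_t,\qquad
\|\varpi^{-1}w_1w_2\|_t\lesssim t^{-\theta_0}\|w_1\|_t\|w_2\|_t,\label{prod1}\\
\|\jx^mhw\|_t\lesssim\|h\|_{\cZ}\|w\|_t,\qquad
\|\ell^{-1}\jx^mhw\|_t\lesssim\big(\|h\|_{\cZ}+t^{-1/2}|h_\Sigma|\big)\|w\|_t.\label{prod2}
\end{gather}
\end{lemma}

\begin{proof}
Cover $\{|z|\ge r_0\}$ by balls $B$ of radius $r_0/2$, centered in this set, with bounded overlap. On these balls $\ell\sim1$. There the estimates follow from Leibniz's rule for $x\cdot\nabla$ and from Moser's inequality
\[
\|w_1w_2\|_{H^k(B)}\lesssim\|w_1\|_{L^\infty(B)}\|w_2\|_{H^k(B)}+\|w_2\|_{L^\infty(B)}\|w_1\|_{H^k(B)},
\]
the weight $\jx^m$ being placed on the factor in $L^\infty$.

For $|z|\le r_0$ we may compute in the single variable $z$, and it suffices to bound the $Y_t$ part of the norms. Sobolev's inequality on an interval of length comparable to $\ell$ gives
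\begin{equation}\label{sob}
\ell^j|\partial_z^jw|\lesssim\ell^{k-\frac12}\|w\|_{Y_t}\lesssim t^{-\theta_0}\varpi\|w\|_{Y_t},\qquad j\le k-1 .
\end{equation}
In each term of $\partial_z^j(w_1w_2)$, $j\le k$, one factor carries at most $k-1$ derivatives. Hence \eqref{prod1} follows from \eqref{sob}. In the same region $h$ is bounded in $C^{k-1}$ by $\|h\|_{\cZ}$, and in particular $|h|\lesssim|h_\Sigma|+|z|\|h\|_{\cZ}$. This controls the terms of \eqref{prod2} in which $h$ is not differentiated. If $j$ derivatives fall on $h$, with $1\le j\le k-1$, there is a spare factor $\ell^j$. The remaining term $\ell^{-1}w\,\partial_z^kh$ is controlled by \eqref{sob}, because $k\ge2$.
\end{proof}

\begin{lemma}\label{riesz}
We have $\|\jx^{-b}I_\gamma g\|_{\cZ}\lesssim\|\jx^bg\|_{\cZ}$.
\end{lemma}

\begin{proof}
By \eqref{cond1}, $2b>\gamma$, so that $\jx^{-b}\in L^{2N/\gamma}$. The Hardy--Littlewood--Sobolev inequality
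\begin{equation}\label{HLS}
\|I_\gamma g\|_{L^{2N/(N-\gamma)}}\lesssim\|g\|_{L^{2N/(N+\gamma)}}
\end{equation}
then shows that $\jx^{-b}I_\gamma\jx^{-b}$ is bounded on $L^2$. This controls the first two parts of the norm, because $I_\gamma$ commutes with derivatives and $x\cdot\nabla I_\gamma g=\gamma I_\gamma g+I_\gamma(x\cdot\nabla g)$. Next, $m-b=m\alpha$, $m+b>m\alpha+\gamma$, and $m\alpha+\gamma<N$ by \eqref{cond1}. Therefore
\[
I_\gamma\big(\jx^{-m-b}\big)\le I_\gamma\big(\jx^{-m\alpha-\gamma}\big)\lesssim\jx^{-m\alpha},
\]
which controls the last part.
\end{proof}

\subsection{Estimates for linear equations}

\begin{lemma}\label{free}
If $w$ is radial and $|t|\le1$, then $\|e^{it\Delta}w\|_{\cZ}\lesssim\|w\|_{\cZ}$.
\end{lemma}

\begin{proof}
The $H^k$ norm is conserved, and it controls the $L^\infty$ norm by \eqref{cond2}. Since $|x\cdot\nabla w|=|x||\nabla w|$ and $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$, we get $\|\jx\nabla e^{it\Delta}w\|_{L^2}\lesssim\|w\|_{\cZ}$. Let $P$ be a smooth radial cutoff to frequencies $|\xi|\le2$, with symbol equal to $1$ for $|\xi|\le1$. The kernels of $Pe^{it\Delta}$ are bounded in the Schwartz class, so $\|\jx^mPe^{it\Delta}w\|_{L^\infty}\lesssim\|\jx^mw\|_{L^\infty}$. By Plancherel's identity, $g=\jx(1-P)e^{it\Delta}w$ satisfies $\|g\|_{H^1}\lesssim\|\jx\nabla e^{it\Delta}w\|_{L^2}$. We conclude with Strauss's radial inequality $|x|^{(N-1)/2}|g(x)|\lesssim\|g\|_{H^1}$ (see \cite{Strauss}) and the bound $m<\frac{N+1}2$.
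\end{proof}

We next allow a potential of the critical size $\ell^{-2}$. It enters the estimate only through the seminorm
\[
[w]_t=\sum_{j\le k-1}\|t\,\ell^{j-k-2}\nabla^jw\|_{L^2}\le\|w\|_{Y_t},
\]
which has fewer derivatives and a smaller weight.

\begin{lemma}\label{energylemma}
Let $Q(t,x)$ be a smooth family of symmetric real-linear maps of $\C$ such that
\begin{equation}\label{Qbounds}
|\nabla^jQ|\lesssim\ell^{-2-j}\quad(j\le k),\qquad|\partial_tQ|\lesssim\ell^{-4}.
\end{equation}
Let $0<t_0<t\le1$. If $w\in C([t_0,t];H^k)$ solves $iw_t+\Delta w+Qw=F\in L^\infty([t_0,t];H^k)$, then
\begin{equation}\label{enest}
\|w(t)\|_{Y_t}\lesssim\|w(t_0)\|_{Y_{t_0}}+\int_{t_0}^t\Big(\frac{[w(s)]_s}{s}+\|F(s)\|_{Y_s}\Big)ds,
\end{equation}
uniformly in $t_0$ and $t$. The same holds on the line $z\in\R$, for all $0<t_0<t<\infty$, if $\ell$ is replaced everywhere by
\[
\rho=(t+z^2)^{1/2}.
\]
\end{lemma}

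\begin{proof}
We only use that $\partial_t\ell\ge0$ and $|\nabla\ell|\lesssim1$. Put $D_n=\sum_{j\le n}\ell^{j-k}|\nabla^jw|$ and
\[
\mathcal B=\int\ell^{-2}D_kD_{k-1}\,dx+\|w\|_{Y_t}\|F\|_{Y_t}\lesssim\|w\|_{Y_t}\big(t^{-1}[w]_t+\|F\|_{Y_t}\big).
\]
For $j\le k-1$ we have $\ell^{j-k}|\nabla^j(Qw)|\lesssim\ell^{-2}D_{k-1}$, and one integration by parts gives
\[
\frac{d}{dt}\|\ell^{j-k}\nabla^jw\|_{L^2}^2\le C\int\ell^{2j-2k}|\nabla^jw|\big(\ell^{-1}|\nabla^{j+1}w|+|\nabla^j(Qw)|+|\nabla^jF|\big)dx\le C\mathcal B .
\]
For a multi-index $a$ of order $k-1$, the function $w_a=\partial^aw$ solves the same equation with right-hand side $F_a=\partial^aF-[\partial^a,Q]w$. Since $Q$ is symmetric,
\[
\frac{d}{dt}\Big(\|\nabla w_a\|_{L^2}^2-(Qw_a,w_a)\Big)=-2(\nabla w_a,i\nabla F_a)+2(Qw_a,iF_a)-(Q_tw_a,w_a).
\]
This is $O(\mathcal B)$, because
\[
\ell^{-1}|w_a|+\ell\,\big|[\partial^a,Q]w\big|+\ell^2\big|\nabla([\partial^a,Q]w)\big|\lesssim D_{k-1}.
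\]
For a large constant $C_1$, the quantity
\[
\mathcal Q=\sum_{|a|=k-1}\Big(\|\nabla w_a\|_{L^2}^2-(Qw_a,w_a)\Big)+C_1\sum_{j\le k-1}\|\ell^{j-k}\nabla^jw\|_{L^2}^2
\]
is comparable to $\|w\|_{Y_t}^2$. Hence $\frac{d}{dt}\mathcal Q^{1/2}\le C(t^{-1}[w]_t+\|F\|_{Y_t})$, and \eqref{enest} follows.
\end{proof}

\section{Two self-similar solutions with the same datum}\label{S:profiles}

In this section $p\in(1,2)$ is arbitrary, and we study the model equation
\begin{equation}\label{model}
iv_t+v_{zz}+\sigma f(v)=0,\qquad t>0,\ z\in\R .
\end{equation}
For $\omega\in\R$, set
\[
\beta=\frac1\alpha+i\omega,\qquad\kappa=\frac1\alpha+\frac14>\frac54 .
\]
The function $v=t^\beta U(z/\sqrt t)$ solves \eqref{model} if
\begin{equation}\label{profile}
U''-\frac{iy}{2}U'+i\beta U+\sigma f(U)=0,\qquad U(0)=a>0,\quad U'(0)=0 .
\end{equation}
Equivalently, $\Phi=e^{-iy^2/8}U$ solves
\begin{equation}\label{Phi}
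\Phi''+\Big(\frac{y^2}{16}-\omega+i\kappa\Big)\Phi+\sigma f(\Phi)=0,\qquad\Phi(0)=a,\quad\Phi'(0)=0 .
\end{equation}

\subsection{Behavior of the profiles at infinity}

\begin{lemma}\label{asympt}
Problem \eqref{profile} has a unique solution on $\R$. It is smooth, even and has no zeros. The limit
\[
\fc(a)=\fc_\omega(a)=\lim_{y\to\infty}y^{-2\beta}U(y)
\]
exists and is continuous in $a$. There are $C_0,C$, depending only on $p$, such that at $y_0=C_0\jo$,
\begin{equation}\label{compare}
(2\jo)^{-C}\le\frac{1+|\fc(a)|}{1+|\Phi(y_0)|+|\Phi'(y_0)|}\le(2\jo)^{C}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{Phi} by $\overline\Phi$ and taking imaginary parts, we find
\begin{equation}\label{flux}
\Im(\overline\Phi\Phi')(y)=-\kappa\int_0^y|\Phi|^2 .
\end{equation}
Since $f$ is sublinear, $\Phi$ and $\Phi'$ stay bounded on bounded intervals. By \eqref{flux}, $\Phi$ then stays away from zero on such intervals. This gives the first two assertions and continuous dependence on $a$.

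For $y>0$ write $U=y^{2\beta}X(\zeta)$ with $\zeta=y^2/4$, and let $\fb=2\beta+\frac12$, so that $\Re\fb=s_*$. Then
\begin{equation}\label{Xeq}
X''+\Big(\frac{\fb}{\zeta}-i\Big)X'=F:=-\frac{2\beta(2\beta-1)X+\sigma f(X)}{4\zeta^2}.
\end{equation}
With $\widehat X=X+(i+\fb/\zeta)X'$, this gives
\begin{equation}\label{Xhat}
\widehat X'=\Big(i+\frac\fb\zeta\Big)F-\frac{\fb(\fb+1)}{\zeta^2}X',\qquad\big(e^{-i\zeta}\zeta^{\fb}X'\big)'=e^{-i\zeta}\zeta^{\fb}F .
\end{equation}
Let $\zeta\ge\jo^2$ and $\Lambda=1+|\widehat X|+|X'|\sim1+|X|+|X'|$. By \eqref{Xhat}, both $|\widehat X'|$ and $\Lambda'$ are at most $C\jo^2\zeta^{-2}\Lambda$. By Gronwall's inequality, $\Lambda$ is bounded, and $\widehat X$ has a limit $\fc$ with
\begin{equation}\label{rate}
|\widehat X(\zeta)-\fc|\le C\jo^2\zeta^{-1}\Lambda(\zeta).
\end{equation}
The convergence is locally uniform in $a$, so $\fc$ is continuous. For fixed $a$ and $\omega$, the second identity in \eqref{Xhat} gives $X'=O(\zeta^{-1})$, and hence
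\begin{equation}\label{Xlimit}
X=\fc+O(\zeta^{-1}).
\end{equation}
Finally, the inequality $\Im(\overline\Phi\Phi')<0$ reads $|X'|^2<|X+iX'|^2-2\omega\zeta^{-1}|X|^2$. Thus $|X'|\le|\widehat X|+C(\jo/\zeta)^{1/2}\Lambda$. Together with \eqref{rate}, this shows that $\Lambda(\zeta)\sim1+|\fc|$ at $\zeta=y_0^2/4$ if $C_0$ is large. Returning to $\Phi$ gives \eqref{compare}.
\end{proof}

\begin{lemma}\label{symbol}
Suppose that $\fc=\fc(a)\neq0$, and let $v=t^\beta U(z/\sqrt t)$, $\rho=(t+z^2)^{1/2}$. Then
\begin{gather}
|v|\sim\rho^{2/\alpha},\qquad|\partial_z^jv|\lesssim\rho^{2/\alpha-j}\quad(j\le k),\qquad\big|v-\fc|z|^{2\beta}\big|\lesssim t\rho^{2/\alpha-2},\label{v1}\\
|\partial_z^{k+1}v|\lesssim\rho^{2/\alpha-k-1}(\rho^2/t)^{1-\theta}\qquad\text{for every }\theta<2\theta_0 .\label{v2}
\end{gather}
Moreover, $\partial_z^jv\to\partial_z^j(\fc|z|^{2\beta})$ as $t\to0$, for $z\neq0$ and $j\le k$.
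\end{lemma}

\begin{proof}
The function $U$ is smooth and has no zeros, and $v=|z|^{2\beta}X(z^2/4t)$. In view of \eqref{Xlimit}, it is enough to show that
\begin{equation}\label{Xder}
|X^{(j)}|\lesssim\zeta^{-j-1}+\zeta^{-s_*}\log(2\zeta),\qquad1\le j\le k+1,\quad\zeta\ge1 .
\end{equation}
Assume that $|X^{(j)}|\lesssim\zeta^{-j}$ for $j\le n$, which is true for $n=0$. Since $|X|\sim1$, we get $|(\zeta^\fb F)^{(l)}|\lesssim\zeta^{s_*-2-l}$ for $l\le n$. The function $P=\zeta^\fb X'$ solves $P'-iP=\zeta^\fb F$. Differentiating $n$ times and integrating, we obtain
\[
|P^{(n)}|\lesssim\mathcal I_n:=1+\int_1^\zeta r^{s_*-2-n}\,dr .
\]
The inequality $|P^{(l)}|\le|P^{(l+1)}|+|(\zeta^\fb F)^{(l)}|$ then gives $|P^{(l)}|\lesssim\zeta^{s_*-2-l}+\mathcal I_n$ for $l\le n$. Therefore
\[
|X^{(j)}|\lesssim\zeta^{-j-1}+\zeta^{-s_*}\mathcal I_n,\qquad1\le j\le n+1 .
\]
If $n\le k-1$, then $\mathcal I_n\lesssim\zeta^{s_*-1-n}$, and our assumption holds with $n+1$ in place of $n$. Thus it holds for $n=k$. Since $\mathcal I_k\lesssim\log(2\zeta)$, we obtain \eqref{Xder}.
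\end{proof}

The datum of $v$ is therefore $\fc(a)|z|^{2\beta}$. Up to a constant phase, two profiles have the same datum if they have the same value of $|\fc|$.

\begin{prop}\label{fold}
If $\sigma\omega$ is sufficiently large, there are $0<a_-<a_*<a_+$ such that
\begin{equation}\label{nonmono}
|\fc(a_*)|<\min\{|\fc(a_-)|,|\fc(a_+)|\}.
\end{equation}
If $\sigma=1$, then in addition $|\fc(a_\pm)|\ge e^{c(\log\omega)^2}$.
\end{prop}

For the proof, write $\omega=\sigma/\eps$ and $\Phi(y)=\eps^{1/\alpha}Z(s)$, $s=y/\sqrt\eps$. Then
\begin{equation}\label{Zeq}
Z''+\Big(\frac{\eps^2s^2}{16}-\sigma+i\eps\kappa\Big)Z+\sigma f(Z)=0,\qquad Z'(0)=0 .
\end{equation}
Let $A=|Z|$ and $J=\kappa\int_0^sA^2$. By \eqref{flux}, $\Im(\overline ZZ')=-\eps J$, and so
\begin{equation}\label{Aeq}
A''=\sigma(A-A^{1-\alpha})+\eps^2\Big(\frac{J^2}{A^3}-\frac{s^2}{16}A\Big).
\end{equation}
In the rest of this section, constants depend only on $p$.

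\subsection{Proof of Proposition \ref{fold} in the focusing case}

When $\sigma=1$ and $\eps=0$, the point $A=1$ is a saddle of \eqref{Aeq}. For small $\eps>0$, a solution starting slightly above it escapes to infinity. We will see that a solution starting slightly below it also escapes, after one excursion towards zero, while some solution in between stays near the saddle for a long time.

Put $L=\log(1/\eps)$ and $G(A)=A^2-\frac2pA^p+\frac2p-1$. Then $G\sim(A-1)^2$ on $[0,2]$. Fix $A_0\in(0,\frac12)$ such that $2G+AG'>0$ on $[0,A_0]$. Define $H$ by
\begin{equation}\label{Hdef}
|Z'|^2=G(A)+\eps^2\Big(J^2+\frac{s^2}{16}(1-A^2)+H\Big).
\end{equation}
Equation \eqref{Zeq} gives $(|Z'|^2-G(A))'=\eps^2\big(2\kappa J-\frac{s^2}{16}(A^2)'\big)$. Also, $|Z'|^2=(A')^2+\eps^2J^2/A^2$. Hence
\begin{gather}
H'=\Big(2\kappa J-\frac s8\Big)(1-A^2),\label{Hprime}\\
(A')^2=G(A)+\eps^2(1-A^2)\Big(\frac{s^2}{16}-\frac{J^2}{A^2}\Big)+\eps^2H.\label{Aprime}
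\end{gather}
If $s\le L^2$ and $A\le2$ on $[0,s]$, then $J\lesssim L^2$, and \eqref{Aeq} shows that
\begin{equation}\label{saddle}
\frac{A''}{A-1}\sim1\qquad\text{whenever }A\ge A_0\text{ and }|A-1|\ge\eps .
\end{equation}

\medskip
{\bf A solution that stays near the saddle.} Let $\mathcal A_\pm$ be the set of $Z(0)\in[1-\eps,1+\eps]$ for which there is $s<L^2$ with $\pm(A(s)-1)>\eps$ and $|A-1|<2\eps$ on $[0,s]$. These sets are relatively open. By \eqref{saddle}, $1\pm\eps\in\mathcal A_\pm$. They are disjoint, since by \eqref{saddle} the function $|A-1|$ keeps increasing once it exceeds $\eps$, at least until it reaches $2\eps$. Thus some value in $(1-\eps,1+\eps)$ belongs to neither set. The corresponding solution $Z_*$ has $|A-1|\le\eps$ on $[0,L^2]$, and \eqref{Hdef}, \eqref{Hprime} give
\begin{equation}\label{canard}
|Z_*(L^2)|+|Z_*'(L^2)|\lesssim1 .
\end{equation}

\medskip
{\bf Two solutions that escape.} We claim that
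\begin{equation}\label{escape}
J(L^2)\ge e^{cL^2}\qquad\text{if }Z(0)=1\pm\eps .
\end{equation}
For $A\ge1+\eps$ and $s\le L^2$, equation \eqref{Aeq} gives $A''\ge\frac\alpha2(A-1)$. It is therefore enough to find $s_3\lesssim L$ with $A(s_3)=1+\eps$ and $A'(s_3)\ge0$. For $Z(0)=1+\eps$, take $s_3=0$.

Let $Z(0)=1-\eps$, so that $H(0)=O(1)$. By \eqref{saddle}, $A$ decreases and reaches $A_0$ at a time $s_1\sim L$, with $-A'(s_1)\sim1$ and $\int_0^{s_1}(1-A)\lesssim1$. As long as $A\le A_0$ and $s\le L^2$, equations \eqref{Zeq}, \eqref{Hdef} and \eqref{Hprime} give
\[
(A^2)''=2G(A)+AG'(A)+O(\eps^2L^4)\sim1 .
\]
Hence $A$ returns to $A_0$ at a time $s_2$, with $s_2-s_1\sim1$ and $A'(s_2)>0$. On $[0,s_2]$ we have $A\le1$ and $\int(1-A^2)\lesssim1$. Thus $J=\kappa s+O(1)$, and $2\kappa J-\frac s8\ge s-C$. Now \eqref{Hprime} shows that the excursion produces a gain:
\begin{equation}\label{gain}
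H(s_2)\ge cL .
\end{equation}
Let $[s_2,s_3]\subset[s_2,L^2]$ be the maximal interval on which $A_0\le A\le1+\eps$ and $H\ge1$. On this interval, \eqref{Aprime} gives
\[
(A')^2\ge c(1-A)^2-C\eps^2L^4|1-A|+\eps^2\gtrsim(1-A)^2+\eps^2 .
\]
So $A'\gtrsim|1-A|+\eps$, which implies $s_3-s_2\lesssim L$ and $\int_{s_2}^{s_3}|1-A|\lesssim1$. Consequently, we still have $J=\kappa s+O(1)$, and $H'\ge-C\eps L$ by \eqref{Hprime}. In view of \eqref{gain}, $H(s_3)>1$. The only remaining possibility is $A(s_3)=1+\eps$, and \eqref{escape} is proved.

\medskip
{\bf Comparison at infinity.} Let $Z$ be either of the solutions in \eqref{escape}, with its function $J$, and let $s_0=y_0/\sqrt\eps\sim\eps^{-3/2}$. We write $g\preceq h$ if $g\le\eps^{-C}h$. Let $L^2\le s\le s_0$. By \eqref{Zeq}, $|Z''|\preceq1+|Z|$ on $[0,s_0]$, so Sobolev's inequality on $[s-1,s]$ gives $|Z|+|Z'|\preceq J^{1/2}$. Since $|Z||Z'|\ge\eps J$, we also have $J^{1/2}\preceq|Z|$.

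The quotient $\Upsilon=Z_*/Z$ satisfies
\[
(Z^2\Upsilon')'=Z_*f(Z)-Zf(Z_*).
\]
At $s=L^2$, \eqref{canard} gives $|\Upsilon|\preceq J^{-1/2}$ and $|Z^2\Upsilon'|\preceq J^{1/2}$. As long as $|\Upsilon|\le1$, we have $|(Z^2\Upsilon')'|\le2|Z|^p\preceq J^{p/2}$. Since $J$ increases, this yields $|\Upsilon'|\preceq J^{p/2-1}=J^{-\alpha/2}$. By \eqref{escape} and continuity, $|\Upsilon|+|\Upsilon'|\le e^{-cL^2}$ on $[L^2,s_0]$. Therefore
\[
1+|Z_*(s_0)|+|Z_*'(s_0)|\le e^{-cL^2}|Z(s_0)| .
\]
Set $a_*=\eps^{1/\alpha}Z_*(0)$ and $a_\pm=\eps^{1/\alpha}(1\pm\eps)$. Then \eqref{compare} gives $1+|\fc(a_\pm)|\ge e^{cL^2}(1+|\fc(a_*)|)$, which proves the proposition for $\sigma=1$. \qed

\subsection{Proof of Proposition \ref{fold} in the defocusing case}

When $\sigma=-1$, the amplitude $A$ oscillates rapidly around a slowly moving center. We show by averaging that a small oscillation increases $|\fc|$, whatever its initial sign.

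Introduce the slow time $\tau$ by $\eps s=4\sinh(\tau/4)$, and denote $d/d\tau$ by a dot. Put
\[
K=\cosh\frac\tau4,\qquad\varrho=\frac{\dot K}{K}=\frac14\tanh\frac\tau4,\qquad h=\frac{\eps}{K^2}\lesssim\eps e^{-\tau/2}.
\]
The center $S>0$ is the unique root of $\eps^2J^2S^{-4}+S^{-\alpha}=K^2$. Define $q,P,\vartheta,\lambda$ and $n$ by
\[
q=\frac AS,\qquad P=\frac{A'}{KS},\qquad\vartheta=\tanh\lambda=\frac{\eps J}{KS^2},\qquad n=\alpha+(4-\alpha)\vartheta^2 .
\]
Then $S^{-\alpha}=K^2(1-\vartheta^2)$. Differentiating the equation for $S$, with $\eps\dot J=\kappa KA^2$, we find
\[
D:=\frac{\dot S}{S}=\frac{2(\kappa\vartheta q^2-\varrho)}{n}.
\]
Together with \eqref{Aeq}, this gives the system
\begin{equation}\label{system}
\dot q=\frac Ph-Dq,\qquad\dot P=-\frac{\Psi_q}{h}-(\varrho+D)P,\qquad\dot\lambda=\Gamma(\vartheta,\varrho)+\frac{\alpha\kappa}{n}(q^2-1),
\end{equation}
where
\[
\Psi(\vartheta,q)=\int_1^q\big(r-\vartheta^2r^{-3}-(1-\vartheta^2)r^{1-\alpha}\big)dr,\qquad\Gamma=\frac{\alpha\kappa+(4-\alpha)\varrho\vartheta}{n}.
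\]
The derivative $\Psi_q$ vanishes only at $q=1$, where
\begin{equation}\label{Psider}
\Psi_{qq}=n,\qquad\Psi_{qq}-\Psi_{qqq}=16\vartheta^2+\alpha^2(1-\vartheta^2).
\end{equation}

We take $Z(0)=1+\eta$ with $|\eta|$ small, so that $(q,P,\lambda)=(1+\eta,0,0)$ at $\tau=0$. Let $\cH=\frac12P^2+\Psi$. We work on the maximal interval on which $\cH$ stays below a small fixed constant. There $\frac12\le q\le2$, $\cH\sim P^2+(q-1)^2$, and $\dot\lambda\sim1$. In particular,
\begin{equation}\label{lambdagrow}
\lambda\ge c\tau,\qquad1-\vartheta\lesssim e^{-c\tau}.
\end{equation}

\medskip
{\bf An averaging identity.} Let $\phi_1,\phi_2$ be smooth functions of $(\vartheta,\varrho,q)\in[0,1]\times[0,\frac14]\times[\frac12,2]$, with $\phi_1=0$ at $q=1$. Define the smooth functions
\[
B(\vartheta,\varrho)=\Big(\partial_q\frac{\phi_1}{\Psi_q}+\phi_2\Big)\Big|_{q=1},\qquad g=\frac{\phi_1}{\Psi_q}-\frac B2(q-1).
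\]
By \eqref{system}, $\frac{d}{d\tau}(hgP)=g_qP^2-g\Psi_q+O(h)$. Since $\frac12(q-1)\Psi_q=\Psi+O(|q-1|^3)$, we get
\begin{equation}\label{average}
\phi_1+\phi_2P^2+\frac{d}{d\tau}(hgP)=\big(B+O(\cH^{1/2})\big)\cH+O(h).
\end{equation}

\medskip
{\bf Estimate for $\cH$.} We have
\[
\dot\cH=\big((1-\vartheta^2)\dot\lambda\,\Psi_\vartheta-Dq\Psi_q\big)-(\varrho+D)P^2 ,
\]
which is of the form $\phi_1+\phi_2P^2$. At $\vartheta=1$ we have $D=\frac12(\kappa q^2-\varrho)$, so the corresponding coefficient is $B(1,\varrho)=-2\kappa$. By \eqref{average} and \eqref{lambdagrow}, some function $\widetilde\cH=\cH+O(h)$ satisfies
\[
\frac{d}{d\tau}\widetilde\cH=\big(-2\kappa+O(e^{-c\tau})+O(\cH^{1/2})\big)\widetilde\cH+O(h).
\]
For small $\eta$ and $\eps$, it follows that our interval is $[0,\infty)$, and that
\begin{equation}\label{Hbounds}
\cH\lesssim(\eta^2+\eps)e^{-\tau/2}\quad(\tau\ge0),\qquad\cH\ge c\eta^2-C\eps\quad(0\le\tau\le1).
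\end{equation}

\medskip
{\bf Estimate for $\lambda$.} Apply \eqref{average} with $\phi_1=\frac{\alpha\kappa}{n}(q^2-1)$ and $\phi_2=0$. By \eqref{Psider}, the coefficient is now positive:
\[
B=\frac{\alpha\kappa}{n^3}\big(16\vartheta^2+\alpha^2(1-\vartheta^2)\big)\sim1 .
\]
Thus some function $\widetilde\lambda=\lambda+O(h)$ satisfies
\begin{equation}\label{lambdaeq}
\frac{d}{d\tau}\widetilde\lambda=\Gamma(\tanh\lambda,\varrho)+\widetilde B\,\cH+O(h),\qquad\widetilde B\sim1 .
\end{equation}
Since $\Gamma(1,\frac14)=\frac12$, the difference $\lambda-\frac\tau2$ has a finite limit $\lambda_\infty(\eta)$. We have $A^\alpha=q^\alpha K^{-2}\cosh^2\lambda$ and $q\to1$, and therefore
\begin{equation}\label{clambda}
\big|\fc\big(\eps^{1/\alpha}(1+\eta)\big)\big|^\alpha=\lim_{s\to\infty}\frac{A^\alpha}{s^2}=\frac{\eps^2}{4}e^{2\lambda_\infty(\eta)} .
\end{equation}
Let $\Xi$ be the difference between the functions $\widetilde\lambda$ for the parameters $\eta$ and $0$. By \eqref{lambdagrow}, \eqref{Hbounds} and \eqref{lambdaeq},
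\[
\dot\Xi=O(e^{-c\tau})\,\Xi+\widetilde B\,\cH+O(\eps e^{-\tau/2}),\qquad\Xi(0)=O(\eps),
\]
where $\widetilde B\,\cH\ge0$ belongs to the parameter $\eta$. The integrating factor is bounded above and below, so \eqref{Hbounds} yields
\[
\lambda_\infty(\eta)-\lambda_\infty(0)\ge c\eta^2-C\eps .
\]
Fix a small $\eta>0$ and take $\eps\ll\eta^2$. By \eqref{clambda}, inequality \eqref{nonmono} holds with $a_*=\eps^{1/\alpha}$ and $a_\pm=\eps^{1/\alpha}(1\pm\eta)$. \qed

\section{Proof of Theorem \ref{main}}\label{S:main}

Fix $\omega\in\R$ and $R>0$. We call a radial function $u_0$ \emph{admissible} if it is smooth and nonzero outside $\Sigma$, is a constant multiple of $\jx^{-m}$ for large $|x|$, and equals $\lambda_0|z|^{2\beta}$ near $\Sigma$ for some $\lambda_0\in\C\setminus\{0\}$. For such a function we set
\[
\nu=|\mu|\,V[u_0]_\Sigma>0,\qquad\fc[u_0]=\nu^{-1/\alpha}|\lambda_0| .
\]
The next result turns each profile that matches $u_0$ into a solution of \eqref{gH}. No stability property of the profile is required.

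\begin{prop}\label{localize}
Let $u_0$ be admissible, and let $a>0$ satisfy $|\fc_\omega(a)|=\fc[u_0]$. Then \eqref{gH} has a radial solution $u$ on some interval $[0,T]$ which conserves mass and energy, and satisfies
\begin{equation}\label{conclusion}
|u|\sim\varpi,\qquad\lim_{t\to0}t^{-1/\alpha}|u(t)_\Sigma|=\nu^{1/\alpha}a .
\end{equation}
\end{prop}

The proof occupies the next three subsections.

\subsection{The approximate solution}

Choose $r_0$ so that $u_0=\lambda_0|z|^{2\beta}$ for $|z|\le2r_0$. Let $\chi(z)\in[0,1]$ be a smooth even cutoff, equal to $1$ for $|z|\le r_0$ and to $0$ for $|z|\ge2r_0$. After multiplying the solution $U$ of \eqref{profile} by a constant phase, the function
\[
v=\nu^{1/\alpha}t^\beta U(z/\sqrt t)
\]
solves $iv_t+v_{zz}+\sigma\nu f(v)=0$ with datum $\lambda_0|z|^{2\beta}$. Define
\[
\psi=\chi v+(1-\chi)u_0,\qquad Q=\sigma\nu\chi f'(\psi),\qquad\widetilde V=\mu V[\psi]-\sigma\nu\chi .
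\]
By \eqref{v1} and the equation for $v$, for small $t$ we have $\psi\in\cS(\varpi)$, $|\psi|\sim\varpi$ and $|\psi_t|\lesssim\ell^{-2}\varpi$. Hence $Q$ satisfies \eqref{Qbounds}, and
\begin{equation}\label{symbols}
\jx^b|\psi|^p\in\cS(\varpi),\qquad\jx^{-m\alpha}f(\psi)\in\cS(\ell^{-2}\varpi),\qquad\jx^{-m\alpha}f'(\psi)\in\cS(\ell^{-2}).
\end{equation}
Lemma \ref{riesz} and \eqref{weights} give $\|\jx^{-b}V[\psi]\|_{\cZ}\lesssim1$. Also $|\widetilde V_\Sigma|\lesssim t$, because $|\psi-u_0|\lesssim t\chi$. Since $m-b=m\alpha$, \eqref{prod2} yields
\begin{equation}\label{Vmult}
\|\jx^{m\alpha}V[\psi]w\|_t+\|\ell^{-1}\jx^{m\alpha}\widetilde Vw\|_t\lesssim\|w\|_t .
\end{equation}

The function $u=\psi+w$ solves the equation in \eqref{gH} exactly when
\begin{equation}\label{weq}
\mathcal Lw:=iw_t+\Delta w+Qw=-\mathcal E-\cN(w),
\end{equation}
where $\mathcal E=i\psi_t+\Delta\psi+\mu V[\psi]f(\psi)$ and $\cN=\cN_1+\cN_2+\cN_3$, with
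\begin{align*}
\cN_1(w)&=\widetilde Vf'(\psi)w,\\
\cN_2(w)&=\mu V[\psi]\big(f(\psi+w)-f(\psi)-f'(\psi)w\big),\\
\cN_3(w)&=\mu\big(V[\psi+w]-V[\psi]\big)f(\psi+w).
\end{align*}

\subsection{The linearized equation}

The potential $Q$ has size $1/t$, so $\mathcal L$ cannot be inverted from $t=0$ by Gronwall's inequality. We first show that the corresponding model operator has only finitely many growing modes.

Let $Y$ be the real Hilbert space of functions $W:\R\to\C$ with $\langle y\rangle^{j-k}W^{(j)}\in L^2$ for $j\le k$. Test functions are dense in $Y$. Put
\[
[W]=\sum_{j\le k-1}\|\langle y\rangle^{j-k-2}W^{(j)}\|_{L^2}.
\]
By Rellich's theorem,
\begin{equation}\label{compact}
W_n\rightharpoonup0\text{ in }Y\quad\Longrightarrow\quad[W_n]\to0 .
\end{equation}
In the variables $w=t^\beta W(\tau,y)$, $\tau=\log t$, $y=z/\sqrt t$, the equation $iw_t+w_{zz}+\sigma\nu f'(v)w=0$ on the line becomes autonomous:
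\begin{equation}\label{Weq}
iW_\tau+W_{yy}-\frac{iy}{2}W_y+i\beta W+\sigma f'(U)W=0 .
\end{equation}
The version of \eqref{enest} on the line reads
\begin{equation}\label{LY}
\|W(\tau)\|_Y\le Ce^{-\theta_0\tau}\|W(0)\|_Y+C\int_0^\tau e^{-\theta_0(\tau-s)}[W(s)]\,ds .
\end{equation}
By density and Gronwall's inequality, \eqref{Weq} defines a locally bounded semigroup $\cU(\tau)$ on $Y$, and \eqref{LY} holds for its trajectories. The same is true without the potential $f'(U)$, and this potential is a bounded operator on $Y$. Duhamel's formula, which is valid for tempered distributions, therefore shows that every weakly continuous $Y$-valued solution of \eqref{Weq} is a trajectory of $\cU$.

Let $P_n$ be finite rank orthogonal projections increasing to the identity. If $W_n$ is bounded, then $(1-P_n)W_n\rightharpoonup0$. Hence \eqref{compact}, \eqref{LY} and dominated convergence give
\[
\limsup_{n\to\infty}\|\cU(\tau)(1-P_n)\|\le Ce^{-\theta_0\tau}.
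\]
So the essential spectral radius of the complexification of $\cU(1)$ is at most $e^{-\theta_0}<1$. Outside the disc of that radius, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity (see \cite[Section IV.1]{EN}). Let $\Pi$ be the spectral projection for the finitely many eigenvalues of modulus greater than $1$. It is real and commutes with $\cU(\tau)$, and $Y_+=\Pi Y$ has finite dimension, possibly zero. Fix $0<\delta<\theta_0$ such that all these eigenvalues have modulus greater than $e^{2\delta}$. Then, for $\tau\ge0$,
\begin{equation}\label{dichotomy}
\|(1-\Pi)\cU(\tau)W\|_Y\lesssim e^{\delta\tau/2}\|(1-\Pi)W\|_Y,\qquad\|\Pi W\|_Y\lesssim e^{-2\delta\tau}\|\Pi\,\cU(\tau)W\|_Y .
\end{equation}
From now on,
\[
\theta=\theta_0+\delta<2\theta_0,\qquad\|w\|_{\mathfrak X_T}=\sup_{0<t\le T}t^{-\theta}\|w(t)\|_t .
\]

\begin{lemma}\label{inverse}
There are $T_0,C>0$ with the following property. If $T\le T_0$, and $F$ is radial and measurable with $\|F(t)\|_t\le t^{\theta-1}$ on $(0,T]$, then $\mathcal Lw=F$ has a solution $w\in C([0,T];H^k_{\rm rad})$ with $\|w\|_{\mathfrak X_T}\le C$.
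\end{lemma}

\begin{proof}
We pass between radial functions and functions on the line with the operators
\[
(\mathcal R_tw)(y)=t^{-\beta}(\chi w)\big|_{z=\sqrt t\,y},\qquad\mathcal T_tW=t^\beta\chi(z)W(z/\sqrt t).
\]
They satisfy $\|\mathcal R_tw\|_Y\lesssim t^{-\theta_0}\|w\|_{Y_t}$ and $\|\mathcal T_tW\|_{Y_t}\lesssim t^{\theta_0}\|W\|_Y$. For $0<t_0<T$, consider the problem
\begin{equation}\label{bvp}
\mathcal Lw=F\ \text{ on }[t_0,T],\qquad w(t_0)=\mathcal T_{t_0}W^0,\quad W^0\in Y_+,\qquad\Pi\mathcal R_Tw(T)=0,
\end{equation}
with unknowns $w\in C([t_0,T];H^k_{\rm rad})$ and $W^0$.

\medskip
{\bf An a priori estimate.} We claim that for small $T$, uniformly in $t_0$ and $T$, solutions of \eqref{bvp} satisfy
\begin{equation}\label{apriori}
t_0^{-\delta}\|W^0\|_Y+\sup_{[t_0,T]}t^{-\theta}\|w(t)\|_{Y_t}\lesssim\sup_{[t_0,T]}t^{1-\theta}\|F(t)\|_{Y_t}.
\end{equation}
Otherwise there are solutions $(w_n,W_n^0)$ on intervals $[t_{0,n},T_n]$, with $T_n\to0$, for which the left side equals $1$ and the right side tends to $0$. By \eqref{enest},
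\[
1\lesssim t_{0,n}^{-\delta}\|W^0_n\|_Y+\sup_t\,t^{-\theta}[w_n(t)]_t+o(1).
\]
Along a subsequence, we can thus choose $t_n\in[t_{0,n},T_n]$ so that one of the following holds for all $n$:
\begin{itemize}
\item[(a)] $t_n=t_{0,n}$ and $t_n^{-\delta}\|W_n^0\|_Y\ge c$;
\item[(b)] $t_n^{-\theta}[w_n(t_n)]_{t_n}\ge c$.
\end{itemize}
Define
\[
W_n(\tau)=t_n^{-\delta}\,\mathcal R_tw_n(t)\big|_{t=t_ne^\tau},\qquad\tau_n^-:=\log\frac{t_{0,n}}{t_n}\le\tau\le\tau_n^+:=\log\frac{T_n}{t_n}.
\]
Then $\|W_n(\tau)\|_Y\lesssim e^{\delta\tau}$. We may assume that $\tau_n^\pm\to\tau^\pm$, with $-\infty\le\tau^-\le0\le\tau^+\le\infty$. On bounded sets of $(\tau,y)$, the cutoff $\chi$ equals $1$ for large $n$. There $W_n$ solves \eqref{Weq} up to an error that tends to zero in $L^\infty_\tau L^2_y$. Indeed, the error consists of the rescaled forcing and of the term $\frac{N-1}{|x|}\partial_z$ in the Laplacian, which acquires a factor $\sqrt t$.

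Extend $W_n$ continuously, as a constant in $\tau$ on each side of $[\tau_n^-,\tau_n^+]$. These functions are locally bounded in $Y$ and locally equicontinuous in $L^2_{\rm loc}$. By the Arzel\`a--Ascoli theorem, along a subsequence there is a weakly continuous $W$ such that $W_n(\tau_n)\rightharpoonup W(\tau)$ in $Y$ whenever $\tau_n\to\tau$. Between $\tau^-$ and $\tau^+$, the limit is a trajectory of $\cU$, and $\|W(\tau)\|_Y\lesssim e^{\delta\tau}$.

If $\tau^->-\infty$, then $W(\tau^-)$ is the limit of a subsequence of the bounded sequence $t_n^{-\delta}W_n^0$ in $Y_+$. Hence $(1-\Pi)W(0)=0$. If $\tau^-=-\infty$, the same conclusion follows from \eqref{dichotomy}, which gives $\|(1-\Pi)W(0)\|_Y\lesssim e^{\delta\tau/2}e^{-\delta\tau}$ for all $\tau>0$. If $\tau^+<\infty$, then $\Pi W(\tau^+)=0$, and hence $\Pi W(0)=0$. If $\tau^+=\infty$, then $\|\Pi W(0)\|_Y\lesssim e^{-2\delta\tau}e^{\delta\tau}$ for all $\tau>0$. In all cases, $W(0)=0$.

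In case (a), however, $\tau^-=0$ and $\|W(0)\|_Y\ge c$, because $Y_+$ has finite dimension. In case (b), we have $c\lesssim[W_n(0)]+t_n$, which contradicts \eqref{compact}. This proves \eqref{apriori}.

\medskip
{\bf Existence.} On $[t_0,T]$ the potential $Q$ is a bounded operator on $H^k$, so the Cauchy problem for $\mathcal Lw=F$ is well-posed in both time directions. Solving it with $w(t_0)=\mathcal T_{t_0}W^0$ defines an affine map $W^0\mapsto\Pi\mathcal R_Tw(T)$ of $Y_+$ into itself. Its linear part is injective, by \eqref{apriori} with $F=0$. Hence \eqref{bvp} has a solution.

Along a sequence $t_0\to0$, the values $w(T)$ converge weakly in $H^k$. By linearity, so do the values $w(t)$ for each $t\in(0,T]$. The limit solves $\mathcal Lw=F$ and satisfies $\|w(t)\|_{Y_t}\lesssim t^\theta$. In particular, $w(t)\to0$ in $H^k$ as $t\to0$, and
\[
w(t)=-i\int_0^te^{i(t-s)\Delta}(F-Qw)(s)\,ds .
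\]
Since $Q$ is supported in $|z|\le2r_0$, we have $\|Qw(s)\|_{\cZ}\lesssim s^{-1}\|w(s)\|_{Y_s}\lesssim s^{\theta-1}$. Lemma \ref{free} now gives $\|w(t)\|_{\cZ}\lesssim t^\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{localize}}

We estimate the right-hand side of \eqref{weq} and then iterate.

\medskip
{\bf Estimate for $\mathcal E$.} Using the equation for $v$, we write
\[
\mathcal E=\widetilde Vf(\psi)+\Big(2\chi'+\frac{N-1}{|x|}\chi\Big)v_z+\Big\{v\Delta\chi+\Delta\big((1-\chi)u_0\big)+\sigma\nu\chi\big(f(\psi)-f(v)\big)\Big\}.
\]
By \eqref{Vmult} and \eqref{symbols}, the first term has norm at most $C\|\ell^{-1}\varpi\|_t$. The term in braces vanishes for $|z|\le r_0$ and belongs to $\cS(\varpi)$. By \eqref{v1}, the norm of the second term is also at most $C\|\ell^{-1}\varpi\|_t$, apart from the contribution of $\partial_z^{k+1}v$. By \eqref{v2}, $|\partial_z^{k+1}v|\lesssim t^{\theta-1}\rho^{\frac12-2\delta}$, and $\rho^{\frac12-2\delta}$ is bounded in $L^2(-1,1)$ because $\delta<\frac12$. Thus \eqref{weights} gives
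\begin{equation}\label{Eest}
\|\mathcal E(t)\|_t\lesssim t^{\theta-1}.
\end{equation}

\medskip
{\bf Estimate for $\cN(w_1)-\cN(w_2)$.} Let $\|w_j\|_{\mathfrak X_T}\le M$ for $j=1,2$. We claim that, if $T$ is small depending on $M$,
\begin{equation}\label{Nest}
\|\cN(w_1)-\cN(w_2)\|_t\le C_M\,t^{\delta-1}\|w_1-w_2\|_t .
\end{equation}
By \eqref{Vmult}, \eqref{symbols} and \eqref{mult}, the contribution of $\cN_1$ is at most $Ct^{-1/2}\|w_1-w_2\|_t$.

By \eqref{prod1}, for a suitable constant $C_*$, the expression $|g|_t=C_*t^{-\theta_0}\|\varpi g\|_t$ is a Banach algebra norm. It dominates the $L^\infty$ norm and is invariant under complex conjugation. The functions $g_j=w_j/\psi$ satisfy $|g_j|_t\le CMt^\delta\le\frac12$. Expanding
\[
f(1+g)=(1+g)^{1-\frac\alpha2}(1+\overline g)^{-\frac\alpha2},\qquad|1+g|^p=(1+g)^{\frac p2}(1+\overline g)^{\frac p2}
\]
in power series, we obtain
\begin{gather}
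\big\|\varpi\big(f(1+g_1)-f(1+g_2)-f'(1)(g_1-g_2)\big)\big\|_t\lesssim Mt^\delta\|w_1-w_2\|_t,\label{series1}\\
\big\|\varpi\big(f(1+g_1)-f(1+g_2)\big)\big\|_t+\big\|\varpi\big(|1+g_1|^p-|1+g_2|^p\big)\big\|_t\lesssim\|w_1-w_2\|_t .\label{series2}
\end{gather}
We have $\cN_2(w_j)=\mu V[\psi]f(\psi)\big(f(1+g_j)-1-f'(1)g_j\big)$. By \eqref{Vmult}, \eqref{symbols}, \eqref{mult} and \eqref{series1}, its contribution is at most $CMt^{\delta-1}\|w_1-w_2\|_t$.

For $\cN_3$, we combine \eqref{series2} with \eqref{symbols}, \eqref{mult}, \eqref{weights} and Lemma \ref{riesz} to get
\begin{align*}
\big\|\jx^{-b}\big(V[\psi+w_1]-V[\psi+w_2]\big)\big\|_{\cZ}&\lesssim\|w_1-w_2\|_t,\\
\big\|\jx^{-m\alpha}\big(f(\psi+w_1)-f(\psi+w_2)\big)\big\|_t&\lesssim t^{-1}\|w_1-w_2\|_t,\\
\big\|\jx^{-m\alpha}f(\psi+w_j)\big\|_t&\lesssim t^{\theta_0-1}.
\end{align*}
By \eqref{prod2}, the contribution of $\cN_3$ is at most $C(t^{\theta_0-1}+Mt^{\theta-1})\|w_1-w_2\|_t$. Since $\delta<\theta_0\le\frac12$, this proves \eqref{Nest}.

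\medskip
{\bf The iteration.} Set $w^0=0$. By Lemma \ref{inverse} and \eqref{Eest}, there is $w^1$ with $\mathcal Lw^1=-\mathcal E$ and $\|w^1\|_{\mathfrak X_T}\le M/2$, where $M$ does not depend on $T$. For small $T$, the same lemma and \eqref{Nest} allow us to choose $w^{n+1}$ inductively so that
\[
\mathcal L(w^{n+1}-w^n)=\cN(w^{n-1})-\cN(w^n),\qquad\|w^{n+1}-w^n\|_{\mathfrak X_T}\le\tfrac12\|w^n-w^{n-1}\|_{\mathfrak X_T}.
\]
The limit $w\in C([0,T];H^k_{\rm rad})$ solves \eqref{weq}, with $\|w\|_{\mathfrak X_T}\le M$. By \eqref{prod1}, the function $u=\psi+w$ satisfies $u=\psi(1+O(t^\delta))$ uniformly in $x$. This gives \eqref{conclusion}.

\medskip
{\bf Regularity and conservation laws.} For $j\le k$ and $|z|\le1$, we have $|\partial_z^jv|\lesssim1+|z|^{2/\alpha-k}$, which is square integrable. By Lemma \ref{symbol} and dominated convergence, $\psi(t)\to u_0$ in $H^k$. Hence $u\in C([0,T];H^k)$ and $u(0)=u_0$. The bound $|u|\lesssim\jx^{-m}$ gives $V[u]\lesssim\jx^{-m\alpha}$, as in Lemma \ref{riesz}. So $|V[u]f(u)|\lesssim\jx^{-m}$, and this term is continuous in $L^2$ by dominated convergence. Thus $u\in C^1([0,T];L^2)$.

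Since $|f(u)|\lesssim\jx^{-b}\in L^{2N/\gamma}$, the map $t\mapsto|u|^p$ is $C^1$ with values in $L^{2N/(N+\gamma)}$. By \eqref{HLS} we may differentiate \eqref{mass} and \eqref{energy}:
\[
\frac{d}{dt}M[u]=2\big(u,i\Delta u+i\mu V[u]f(u)\big)=0,\qquad\frac{d}{dt}E[u]=-\big(\Delta u+\mu V[u]f(u),u_t\big)=(iu_t,u_t)=0 .
\]
This completes the proof of Proposition \ref{localize}. \qed

\subsection{Conclusion of the proof}\label{SS:end}

Fix $\omega$ as in Proposition \ref{fold}, and let $\mathcal J$ be the nonempty open interval
\[
\mathcal J=\big(|\fc(a_*)|,\ \min\{|\fc(a_-)|,|\fc(a_+)|\}\big).
\]
Suppose that $u_0$ is admissible and $\fc[u_0]\in\mathcal J$. By continuity, there are $a_1\in(a_-,a_*)$ and $a_2\in(a_*,a_+)$ with $|\fc(a_1)|=|\fc(a_2)|=\fc[u_0]$. Proposition \ref{localize} gives two solutions $u_1,u_2$ with datum $u_0$. By \eqref{conclusion}, $|u_1(t)|<|u_2(t)|$ on $\Sigma$ for all small $t>0$, and $\inf_x\jx^m|u_j|\sim t^{1/\alpha}$.

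It remains to show that such data are dense. Let $\varphi\neq0$ be a radial test function, and choose $R$ so that $\varphi$ is supported in $|x|\le R-1$. Fix $\fc_0\in\mathcal J$ and put $\lambda_1=\fc_0\,(|\mu|V[\varphi]_\Sigma)^{1/\alpha}$. Let $g>0$ be smooth and radial, equal to $1$ for $|x|\le R+1$ and to $\jx^{-m}$ for large $|x|$. Let $h(z)=\exp(2\beta\phi(z)\log|z|)$, where $\phi\in C_c^\infty(-1,1)$ equals $1$ near $0$. For $0<r<1$ and $\xi\in\C$ with $|\xi|=1$, set
\[
u_0=\varphi+\xi\lambda_1r^{2/\alpha}g(x)\,h(z/r).
\]
The range of $\varphi$ is the image of a smooth curve, so it is a null set in $\C$. Hence there are pairs $(r,\xi)$, with $r$ arbitrarily small, for which $-\xi\lambda_1r^{2/\alpha}$ is not in this range. For these pairs $u_0$ is admissible, with $|\lambda_0|=\lambda_1$. As $r\to0$,
\[
\|u_0-\varphi\|_{H^k}\lesssim r^{2/\alpha}+r^{s_*-k}\to0,\qquad\|\jx^m(u_0-\varphi)\|_{L^\infty}\to0 .
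\]
The second limit gives $V[u_0]_\Sigma\to V[\varphi]_\Sigma$, that is, $\fc[u_0]\to\fc_0$. So $\fc[u_0]\in\mathcal J$ for small $r$, and Theorem \ref{main} is proved. \qed

\section{Branching from data without zeros}\label{S:branch}

Here we prove Theorem \ref{branch}, by solving backward in time from one of the data above. Let $\sigma=1$, and let $\omega$ be large.

Time reversal conjugates the datum, so we first need a profile with parameter $-\omega$. Let $\Phi$ solve \eqref{Phi} with $\omega$ replaced by $-\omega$, and put
\[
\mathcal G=|\Phi'|^2+\Big(\frac{y^2}{16}+\omega\Big)|\Phi|^2+\frac2p|\Phi|^p .
\]
Then $\mathcal G'=\frac y8|\Phi|^2-2\kappa\Im(\overline\Phi\Phi')$. By \eqref{flux}, $0\le\mathcal G'\le C\mathcal G/\langle y\rangle$ for $y\ge0$, with $C$ independent of $\omega\ge1$. Thus $\mathcal G(0)\le\mathcal G(y_0)\le\omega^C\mathcal G(0)$, and \eqref{compare} gives
\[
|\fc_{-\omega}(1)|\le\omega^C,\qquad\lim_{a\to\infty}|\fc_{-\omega}(a)|=\infty .
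\]
So $|\fc_{-\omega}|$ takes every value greater than $\omega^C$. By Proposition \ref{fold}, the interval $\mathcal J$ contains such values. The construction in Section \ref{SS:end} then gives an admissible function $u_*$ with $\fc[u_*]\in\mathcal J$ and $\fc[u_*]>\omega^C$, and two different solutions $\widetilde u_1,\widetilde u_2$ with datum $u_*$.

The conjugate $\overline{u_*}$ is admissible for the parameter $-\omega$, and $\fc[\overline{u_*}]=\fc[u_*]$. Proposition \ref{localize} gives a solution $\widetilde u$ with this datum. For small $T$, define
\[
u_j(t)=\begin{cases}\overline{\widetilde u(T-t)},&0\le t\le T,\\ \widetilde u_j(t-T),&T\le t\le2T.\end{cases}
\]
These are solutions on $[0,2T]$ that conserve mass and energy and differ for every $t>T$. By \eqref{conclusion}, $|u_j|\sim\jx^{-m}$ on each interval $[0,T']$ with $T'<T$. In particular, $u_0=u_j(0)$ satisfies \eqref{lower}.

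Finally, let $u$ be any solution with datum $u_0$. By \eqref{cond2}, $u$ is locally bounded in time with values in $L^2\cap L^\infty$. By \eqref{cond1}, $f(u)$ and $f(u_1)$ are then bounded in $L^{2N/\gamma}$. H\"older's inequality and \eqref{HLS} give
\[
\big\|(V[u]-V[u_1])f(u)\big\|_{L^2}\lesssim\big\||u|^p-|u_1|^p\big\|_{L^{2N/(N+\gamma)}}\lesssim\|u-u_1\|_{L^2}.
\]
We also have the pointwise bound $|f(u)-f(u_1)|\lesssim|u_1|^{-\alpha}|u-u_1|$. Therefore
\begin{equation}\label{gron}
\frac{d}{dt}\|u-u_1\|_{L^2}^2\le C\Big(1+\big\|V[u_1]\,|u_1|^{-\alpha}\big\|_{L^\infty}\Big)\|u-u_1\|_{L^2}^2 .
\end{equation}
Since $V[u_1]\lesssim\jx^{-m\alpha}$, the coefficient is bounded on $[0,T']$. Hence $u=u_1$ for $t<T$, and by continuity for $t\le T$. \qed

\begin{rem}
Inequality \eqref{gron} gives uniqueness whenever $\|V[u_1]|u_1|^{p-2}\|_{L^\infty}$ is integrable in time. For the solutions in Theorem \ref{main}, this quantity is comparable to $1/t$, so they miss the criterion by a logarithm.
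\end{rem}

\section{The sublinear Schr\"odinger equation}\label{S:torus}

To prove Theorem \ref{torus}, it suffices to take $N=1$, since a solution on $\T$ is also a solution on $\T^N$. Let $z\in[-\pi,\pi]$ be the coordinate on $\T$, let $\Sigma=\{0\}$, and work with even functions. The weight $\ell$ is smooth and periodic. In Sections \ref{S:prelim} and \ref{S:main}, replace $\jx$ and $V[u]$ by $1$, and delete $x\cdot\nabla$ from the definitions. Then
\[
\cZ=H^k(\T),\qquad\nu=|\mu|,\qquad\widetilde V=\mu(1-\chi),\qquad\cN_3=0 .
\]
Lemma \ref{riesz} is not needed, and Lemma \ref{free} is the conservation of the $H^k$ norm. Thus \eqref{cond1} and \eqref{cond2} play no role. Lemmas \ref{products}, \ref{energylemma} and \ref{inverse}, and then Proposition \ref{localize}, hold with the same proofs. Take $\omega$, $\mathcal J$ and $h$ as in Section \ref{SS:end}, fix $\fc_0\in\mathcal J$, and let $u_0=|\mu|^{1/\alpha}\fc_0\,h(z)$. The two values $a_1<a_2$ with $|\fc(a_j)|=\fc_0$ give two solutions of \eqref{NLS} with datum $u_0$, and they differ by \eqref{conclusion}. \qed

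\begin{thebibliography}{99}

\bibitem{ABC}
D.~Albritton, E.~Bru\'e, and M.~Colombo.
\newblock Non-uniqueness of Leray solutions of the forced Navier--Stokes equations.
\newblock {\em Ann. of Math.}, 196(1):415--455, 2022.

\bibitem{ARR}
A.~K. Arora, O.~Ria\~no, and S.~Roudenko.
\newblock Well-posedness in weighted spaces for the generalized Hartree equation with $p<2$.
\newblock {\em Commun. Contemp. Math.}, 24(9):2150074, 2022.

\bibitem{AR}
A.~K. Arora and S.~Roudenko.
\newblock Global behavior of solutions to the focusing generalized Hartree equation.
\newblock {\em Michigan Math. J.}, 71(3):619--672, 2022.

\bibitem{BD}
P.~B\'egout and J.~I. D\'iaz.
\newblock Self-similar solutions with compactly supported profile of some nonlinear Schr\"odinger equations.
\newblock arXiv:1301.0715, 2013.

\bibitem{CH}
T.~Cazenave and A.~Haraux.
\newblock \'Equations d'\'evolution avec non lin\'earit\'e logarithmique.
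\newblock {\em Ann. Fac. Sci. Toulouse Math.}, 2(1):21--51, 1980.

\bibitem{CN}
T.~Cazenave and I.~Naumkin.
\newblock Local existence, global existence, and scattering for the nonlinear Schr\"odinger equation.
\newblock {\em Commun. Contemp. Math.}, 19(2):1650038, 2017.

\bibitem{Christ}
M.~Christ.
\newblock Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation.
\newblock arXiv:math/0503366, 2005.

\bibitem{CMM}
R.~C\^ote, Y.~Martel, and F.~Merle.
\newblock Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations.
\newblock {\em Rev. Mat. Iberoam.}, 27(1):273--302, 2011.

\bibitem{DS}
J.~Dahne and V.~\v{S}ver\'ak.
\newblock Non-uniqueness for the complex Ginzburg--Landau equation.
\newblock arXiv:2609.08985, 2026.

\bibitem{EN}
K.-J. Engel and R.~Nagel.
\newblock {\em One-Parameter Semigroups for Linear Evolution Equations}, volume 194 of {\em Grad. Texts in Math.}
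\newblock Springer, 2000.

\bibitem{GV}
J.~Ginibre and G.~Velo.
\newblock On a class of non linear Schr\"odinger equations with non local interaction.
\newblock {\em Math. Z.}, 170(2):109--136, 1980.

\bibitem{HW}
A.~Haraux and F.~B. Weissler.
\newblock Non-uniqueness for a semilinear initial value problem.
\newblock {\em Indiana Univ. Math. J.}, 31(2):167--189, 1982.

\bibitem{Hay}
M.~Hayashi.
\newblock Uniqueness of solutions for the logarithmic Schr\"odinger equation.
\newblock arXiv:2503.20531, 2025.

\bibitem{JS}
H.~Jia and V.~\v{S}ver\'ak.
\newblock Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?
\newblock {\em J. Funct. Anal.}, 268(12):3734--3766, 2015.

\bibitem{MVS}
V.~Moroz and J.~Van Schaftingen.
\newblock Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics.
\newblock {\em J. Funct. Anal.}, 265(2):153--184, 2013.

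\bibitem{Peng}
Q.~Peng.
\newblock Sharp non-uniqueness of singular solutions to the one-dimensional periodic cubic nonlinear Schr\"odinger equation.
\newblock arXiv:2608.07866, 2026.

\bibitem{Strauss}
W.~A. Strauss.
\newblock Existence of solitary waves in higher dimensions.
\newblock {\em Comm. Math. Phys.}, 55(2):149--162, 1977.

\end{thebibliography}

\end{document}
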